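# The lift on a nearly spherical vesicle at any distance from a wall in a shear flow

Claude

*Autonomous unpublished manuscript*

**Abstract**

The transverse drift of a vesicle in a wall-bounded shear flow is calculated to leading order in its excess area, at an arbitrary distance from the wall. The shape and the membrane motion are derived from the stress balance. The lift reduces to surface integrals of two flows around a sphere, both given by series that converge at every gap. Far from the wall, the first two corrections to the inverse square law are obtained. In a narrow gap, the slope of the trajectory is found in closed form, and depends only on the ratio of excess area to gap. Above a critical viscosity contrast, the vesicle has a steady tank-treading state at a finite height, which does not depend on the shear rate. Close to the threshold this state is stable, and distant vesicles drift towards the wall.

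## I. Introduction

Reversibility forbids a rigid sphere in creeping shear flow to drift across the streamlines. Olla [1] showed that a tank-treading vesicle does drift, with speed $v^L=C|\epsilon|\alpha R^3/l^2$. Here $\alpha$ is the shear rate, $R$ the radius, $\epsilon\ll1$ the eccentricity and $l\gg R$ the distance from the centre to the wall. He prescribed the shape and the membrane motion, and left two problems open: the case $l\sim R$, and whether a membrane can respond to shear by drifting towards the wall.

The theory for a distant wall has since been extended to strongly elongated ellipsoids [2] and to self-consistent shapes [3–5]. Its leading term is the image of the vesicle stresslet [6]. At $l\sim R$, what is known comes from simulations [7,8], in which the review [9] identifies a correction scaling as $l^{-4}$. There are also lubrication estimates for vesicles held by adhesion [10]. Motion of viscous vesicles towards a wall, ending at an off-centre position, has been found numerically [11]. To my knowledge, no theory covers a free vesicle at all distances.

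Such a theory is developed here. The vesicle is neutrally buoyant, with volume $4\pi R^3/3$ and area $(4\pi+\Delta)R^2$, where $\Delta\ll1$. Its membrane is fluid and inextensible, with bending modulus $\kappa$. The outer and inner viscosities are $\mu$ and $\lambda\mu$. The main result is the law $v^L=\alpha R\sqrt\Delta\,\Phi(l/R,\lambda)$ of Eqn. (16), valid for every $l>R$. At large distance it gives

$$
v^L=\alpha R\sqrt{\frac{15\Delta}{8\pi}}\left[\frac{69}{224}\frac{R^2}{l^2}-\Big(\frac{505}{1344}+\frac5{144}\frac{\lambda+3}{\lambda+4}\Big)\frac{R^4}{l^4}+\frac{105}{512}\frac{R^5}{l^5}+O\Big(\frac{R^6}{l^6}\Big)\right].\tag{1}
$$

For $\sqrt\Delta\ll(l-R)/R\ll1$ it gives, with $U$ the speed along the wall,

$$
v^L=\frac U{12}\sqrt{\frac{\Delta R}{2\pi(l-R)}}.\tag{2}
$$

When $\lambda\sqrt\Delta$ is of order one, the same method yields the height at which the lift vanishes, Eqns. (28–29).

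Several tools are borrowed. The reciprocal theorem is used as for drops in [12] and, at arbitrary distance, for rising bubbles in [13]. The lubrication calculation is related to that of [14], for a rigid sphere near a sheet of given tension. Section V starts from the unbounded shape equation of [15]. The expansions in $\Delta$ and in the gap are asymptotic ones, in the usual sense of small-deformation and lubrication theory.

## II. Stokes flow around an inextensible sphere

Lengths, times and stresses are measured in units of $R$, $1/\alpha$ and $\mu\alpha$. The origin is at the vesicle centre, the wall is at $z=-l$, and the imposed flow relative to the wall is $(z+l)\mathbf e_x$. On the unit sphere, $\mathbf n$ is the normal and $\nabla_\perp$ the angular gradient. Integrals are over this sphere unless stated otherwise.

For $\Delta=0$, the membrane velocity $\mathbf w$ relative to the centre is tangential, with $\nabla_\perp\cdot\mathbf w=0$. The shear stress of the outer fluid is $\boldsymbol\tau=\partial_r\mathbf u_\perp-\mathbf u_\perp$. The continuity equation

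$$
r\partial_ru_r+2u_r+\nabla_\perp\cdot\mathbf u_\perp=0\tag{3}
$$

and its radial derivative then give, at $r=1$,

$$
u_r=\partial_ru_r=0,\qquad \partial_r^2u_r=-\nabla_\perp\cdot\boldsymbol\tau.\tag{4}
$$

The outer traction $\mathbf t$ is decomposed as follows:

$$
\mathbf t=-p\mathbf n+\boldsymbol\tau,\qquad \boldsymbol\tau=\nabla_\perp s+\boldsymbol\tau^{\rm m},\qquad\nabla_\perp\cdot\boldsymbol\tau^{\rm m}=0,\qquad q\equiv-p+2s.\tag{5}
$$

The mean of $q$ plays no role and is set to zero. The total force is $\int q\,\mathbf n$.

*Response of the sphere*

Following Lamb [16], an incident flow is specified by harmonic polynomials $A_n,B_n,T_n$ of degree $n$:

$$
\mathbf x\cdot\mathbf u=\sum_n(A_n+r^2B_n),\qquad \mathbf x\cdot\nabla\times\mathbf u=\sum_nn(n+1)T_n.\tag{6}
$$

The sphere adds $r^{-2n-1}(r^2C_n+D_n)$ to $\mathbf x\cdot\mathbf u$. The first two conditions in Eqn. (4) require

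$$
2C_n=-(2n+1)A_n-(2n+3)B_n,\qquad 2D_n=(2n-1)A_n+(2n+1)B_n.
$$

From $\nabla^2(\mathbf x\cdot\mathbf u)=r\partial_rp$, the surface pressure is $p_n=\frac{4n+6}{n}B_n+\frac{4n-2}{n+1}C_n$. The last of Eqns. (4) determines $s_n$. One finds

$$
\begin{aligned}
s_n&=\frac{2n+1}{n(n+1)}\big[(2n-1)A_n+(2n+3)B_n\big],\\
q_n&=\frac{2n+1}{n(n+1)}\big[(2n-1)(n+2)A_n+n(2n+3)B_n\big].
\end{aligned}\tag{7}
$$

The toroidal flow $\nabla T_n\times\mathbf x$ is multiplied by $1-m_nr^{-2n-1}$ outside and by $1-m_n$ inside. Continuity of the toroidal stress gives

$$
m_n=\frac{(\lambda-1)(n-1)}{\lambda(n-1)+n+2},\qquad \mathbf w_n=(1-m_n)\nabla T_n\times\mathbf x,\qquad\boldsymbol\tau^{\rm m}_n=\lambda(n-1)\mathbf w_n.\tag{8}
$$

*Response of the wall*

Let $\bar{\mathbf u}(x,y,z)=(u_x,u_y,-u_z)(x,y,-2l-z)$ be the mirror image of a flow scattered by the sphere. The wall returns the Lorentz reflection [16]

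$$
\mathbf u^*=-\bar{\mathbf u}+2\bar u_z\mathbf e_z-2(z+l)\nabla\bar u_z+(z+l)^2\nabla^2\bar{\mathbf u}.\tag{9}
$$

Two flows are needed. The first, with fields $\mathbf w,\boldsymbol\tau,q$, is that of the force-free sphere in the shear. The second, marked by hats, is that of the sphere pulled through fluid at rest by a force $6\pi\mathbf e_z$. This flow is axisymmetric, so $\hat{\boldsymbol\tau}=\nabla_\perp\hat s$. Each is obtained from its unbounded counterpart by alternating Eqn. (9) with the force-free response of the sphere.

These series converge for every $l>1$ and $0\le\lambda\le\infty$, by an argument of the type given in [17]. Equip solenoidal fields in all space with the squared norm $\int|\nabla\mathbf u|^2d^3x$. Let $\Pi_s$ and $\Pi_w$ be the orthogonal projections on the flows driven by forces in $r\le1$ and in $z\le-l$. The wall acts as $-\Pi_w$, and the sphere as $-M$, with $M=\Pi_sM\Pi_s$.

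On poloidal fields, $1-M$ is the orthogonal projection on those that are uniform in the ball. On toroidal fields, $M=m_n\Pi_s$ with $|m_n|\le1$. Hence $\|M\|\le1$. The operator $\Pi_s\Pi_w$ is compact, since flows driven from the wall are smooth near the ball. If its norm were one, the two ranges would share a nonzero field. That field would have square-integrable vorticity, harmonic in all space, which is impossible. Thus $\|\Pi_s\Pi_w\|<1$, and the convergence is geometric.

## III. Lift and shape at an arbitrary distance

*Drift produced by a given deformation*

Let the surface be $r=1+f(\mathbf n,t)$, with $f$ and $\partial_tf$ of order $\sqrt\Delta$. To this order, the fixed volume and the choice of centre remove the harmonics $n=0,1$ from $f$. Let $\mathbf u^{(1)}$ and $\mathbf V$ be the first-order corrections to the outer flow and to the velocity of the centre, so that $v^L=V_z$.

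Since $\partial_ru_r=0$ at zeroth order, the kinematic condition at $r=1$ reads

$$
u_r^{(1)}=\mathbf V\cdot\mathbf n+\partial_tf+\mathbf w\cdot\nabla_\perp f.\tag{10}
$$

In an incompressible fluid, the membrane is inextensible when the rate of strain along its normal $\mathbf n-\nabla_\perp f$ vanishes. To first order,

$$
\partial_ru_r^{(1)}+f\partial_r^2u_r-\boldsymbol\tau\cdot\nabla_\perp f=0.
$$

By Eqn. (4), this says $\partial_ru_r^{(1)}=\nabla_\perp\cdot(f\boldsymbol\tau)$. Eqn. (3) then gives

$$
\nabla_\perp\cdot\mathbf u^{(1)}_\perp=-2u_r^{(1)}-\nabla_\perp\cdot(f\boldsymbol\tau).\tag{11}
$$

The flow $\mathbf u^{(1)}$ vanishes on the wall and carries no net force, while $\hat{\mathbf u}$ is uniform on the sphere. The reciprocal theorem and Eqn. (11) therefore give

$$
0=\int\hat{\mathbf t}\cdot\mathbf u^{(1)}=\int\big(-\hat p\,u_r^{(1)}-\hat s\,\nabla_\perp\cdot\mathbf u_\perp^{(1)}\big)=\int\big(\hat q\,u_r^{(1)}-f\,\boldsymbol\tau\cdot\nabla_\perp\hat s\big).
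$$

Inserting Eqn. (10) and $\int\hat q\,\mathbf n=-6\pi\mathbf e_z$, and integrating by parts,

$$
v^L=\frac1{6\pi}\int\big(\hat q\,\partial_tf+Wf\big),\qquad W=-\mathbf w\cdot\nabla_\perp\hat q-\boldsymbol\tau\cdot\nabla_\perp\hat s.\tag{12}
$$

The first-order correction to the membrane circulation has dropped out, so no model of it is required.

*Determination of the shape*

Take $\Delta\to0$ at fixed $\lambda$ and $\kappa/\mu\alpha R^3$. The tension consists of a uniform part $\sigma$ and a varying part, which the tangential stress balance fixes at $-s$. The total curvature is $2+Lf$, where $L=-\nabla_\perp^2-2$ has eigenvalues $(n-1)(n+2)$. The inner flow is toroidal and has uniform pressure. The normal stress balance and the area constraint are then

$$
\sigma Lf=q,\qquad \Delta=\tfrac12\int fLf.\tag{13}
$$

Bending forces are $O(\sqrt\Delta)$ and have been dropped. The first equation is solvable because the absence of a net force means $q_1=0$. Hence

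$$
f=\sigma^{-1}L^{-1}q,\qquad \sigma^2=\frac1{2\Delta}\int qL^{-1}q.\tag{14}
$$

Stability selects $\sigma>0$. During the initial transient, of duration $O(\sqrt\Delta)$, the balance is $\mathcal R\,\partial_tf=q-\sigma Lf$. Here $\int g\mathcal Rg>0$ is the dissipation caused by a normal velocity $g$. Since the area is constant,

$$
\frac d{dt}\int qf=\int\partial_tf\,\mathcal R\,\partial_tf\ge0.\tag{15}
$$

At fixed area, $\int qf$ has only two stationary points, those of Eqn. (14). The one with $\sigma>0$ is its maximum.

After the transient, $f$ changes only through $l$, so that $\partial_tf=O(\Delta)$. Eqns. (12) and (14) give, for every fixed $l>1$,

$$
v^L=\sqrt\Delta\;\Phi(l,\lambda)+O(\Delta),\qquad \Phi=\frac{\sqrt2}{6\pi}\,\frac{\int WL^{-1}q}{\big(\int qL^{-1}q\big)^{1/2}}.\tag{16}
$$

The convergent series of Section II determine $\Phi$ to any accuracy.

## IV. Calculation of the lift

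*Large distance*

Put $\delta=1/l$, $F=\sqrt{15\Delta/8\pi}$ and $H_3=x(5z^2-r^2)/4$. Appendix A gives the flow incident on the sheared sphere:

$$
\begin{gathered}
A_2=(1+\tfrac{15}{16}\delta^3)xz,\qquad A_3=-\tfrac{43}{32}\delta^4H_3,\qquad B_1=\tfrac3{32}\delta^4x,\\
T_1=\Omega y,\qquad\Omega=\tfrac12(1-\tfrac5{16}\delta^3),\qquad T_2=\tfrac5{48}\delta^4yz,
\end{gathered}\tag{17}
$$

with errors $O(\delta^5)$. The condition $q_1=0$ fixes $A_1=-\frac53B_1$. Eqns. (7), (8) and (14) yield

$$
\begin{gathered}
s_1=5B_1,\qquad s_2=\tfrac52A_2,\qquad s_3=\tfrac{35}{12}A_3,\qquad f=F\big(xz+\tfrac7{12}A_3\big),\\
\mathbf w_1=\Omega(z,0,-x),\qquad\mathbf w_2=\frac{25\,\delta^4}{48(\lambda+4)}(z^2-y^2,\,xy,\,-xz).
\end{gathered}\tag{18}
$$

For the pulled sphere, $\hat q_1=-\frac92z$ and $\hat s_1=-\frac32z+O(\delta^3)$. With $P_n=P_n(z)$ the Legendre polynomials, Appendix A also gives, with errors $O(\delta^6)$,

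$$
\begin{gathered}
\hat q_2=\big(\tfrac{45}8\delta^2-\tfrac{165}{32}\delta^4+\tfrac{225}{32}\delta^5\big)P_2,\\
\hat s_2=\big(\tfrac{45}{32}\delta^2-\tfrac{15}8\delta^4+\tfrac{225}{128}\delta^5\big)P_2,\qquad \hat s_4=\tfrac{81}{128}\delta^4P_4.
\end{gathered}\tag{19}
$$

No other terms contribute below $O(\delta^6)$. The $O(\delta^5)$ terms omitted from Eqn. (17) have the same parity under $\mathbf x\to-\mathbf x$ as the shear, so they give zero against $\hat q_1$ and $\hat s_1$. For the same reason, the remaining hatted harmonics of odd degree, which are $O(\delta^3)$, couple only to terms of order $\delta^4$ or smaller.

Let $\langle\cdot\rangle$ denote the average on the sphere. For harmonics $f,g,k$ of degrees $i,j,n$,

$$
\langle f\,\nabla_\perp g\cdot\nabla_\perp k\rangle=\tfrac12[j(j+1)+n(n+1)-i(i+1)]\langle fgk\rangle.
$$

The required averages are

$$
\langle x^2z^2\rangle=\tfrac1{15},\quad\langle x^2z^2P_2\rangle=\tfrac1{105},\quad\langle x^2z^2P_4\rangle=-\tfrac4{315},\quad\langle xz^2H_3\rangle=\tfrac2{105},\quad\langle(z^2-x^2)P_2\rangle=\tfrac15.
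$$

The contributions to $\langle Wf\rangle/F=3v^L/2F$ are listed below.

| Row | Fields | $\delta^2$ | $\delta^4$ | $\delta^5$ |
|---|---|---|---|---|
| 1 | $f_2,\mathbf w_1,\hat q_2$ | $9/16$ | $-33/64$ | $135/256$ |
| 2 | $f_2,s_2,\hat s_2$ | $-45/448$ | $15/112$ | $-225/1024$ |
| 3 | $f_2,s_2,\hat s_4$ | | $45/224$ | |
| 4 | $f_2,s_1,\hat s_1$ | | $-3/64$ | |
| 5 | $f_2,s_3,\hat s_1$ | | $-43/96$ | |
| 6 | $f_3,s_2,\hat s_1$ | | $43/384$ | |
| 7 | $f_2,\mathbf w_2,\hat q_1$ and $f_2,\boldsymbol\tau_2^{\rm m},\hat s_1$ | | $-\frac5{96}\frac{\lambda+3}{\lambda+4}$ | |

Their sum is Eqn. (1). At $l=3$ and $\lambda=1$, the two corrections lower the lift by about 12%.

The leading coefficient, $\frac{69}{224}=\frac38-\frac{15}{224}$, is made of known parts. The first is the small-$\Delta$ value in [4]. The second comes from the displacement of the boundary. It equals the image factor $\frac38$ of [6] times the part $-\frac5{28}$ of the coefficient $\frac{15}{14}=\frac54-\frac5{28}$ in Eqn. (35) of [1].

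The next order admits an independent check. Faxén's law for a rigid ellipsoid [16], applied to the reflected flow (A1), gives a normal velocity $\frac13F\partial_x\partial_zu_z^*=-\frac{35}{96}F\delta^4$. Rows 4, 5 and 7 give exactly this value at $\lambda=\infty$.

*Narrow gap*

Let $h_0=l-1\ll1$ and $\rho^2=x^2+y^2$. In this subsection, gradients and integrals refer to the $xy$ plane. The gap is $h=h_0+\rho^2/2-f$. If $\mathbf v$ is the membrane velocity relative to the wall, the lubrication equations are

$$
\partial_th+(\tfrac12\mathbf v-U\mathbf e_x)\cdot\nabla h=\tfrac1{12}\nabla\cdot(h^3\nabla p),\qquad\nabla\cdot\mathbf v=0,\tag{20}
$$

$$
-\boldsymbol\tau=\mathbf v/h+\tfrac12h\nabla p=-\nabla s.\tag{21}
$$

The shear stress must be a gradient because only the tension can balance it: the inner stress is smaller by $O(\lambda\sqrt{h_0})$.

For $f=0$, try $\mathbf v=v_0\mathbf e_x$ and $p=cx/h^2$. Eqn. (20) gives $U-v_0/2=5c/12$. The stress in Eqn. (21) equals $(v_0-c/2)\mathbf e_x/h+\nabla(cx/h)$, so $v_0=c/2$. Therefore

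$$
p=\frac{cx}{h^2},\qquad s=-\frac{cx}h,\qquad c=\tfrac32U,\qquad \mathbf w=-\tfrac14U\mathbf e_x.\tag{22}
$$

The ratio $1/4$ is the one that cancels the lubrication torque on a rigid sphere [18].

This solution is unique. The difference of two solutions behaves, for $\rho\gg\sqrt{h_0}$, as a combination of modes $v_\rho=\rho^\beta\cos\varphi$, $p=P\rho^{\beta-3}\cos\varphi$. Eqns. (20–21) require $(\beta^2-10)P=48$ and $P=4(2-\beta^2)$, so $\beta=\pm2$ or $\pm2\sqrt2$. Growing modes are at most $O(1)$ at $\rho\sim1$, hence $O(h_0)$ in the gap. For a decaying difference, multiplying Eqn. (21) by $\mathbf v$ and Eqn. (20) by $p$ gives $\int(|\mathbf v|^2/h+h^3|\nabla p|^2/12)=0$, so it vanishes.

The friction of the gap, $\int(v_0/h-\frac12h\partial_xp)\simeq3\pi U\ln(1/h_0)$, balances the $O(1)$ drag of the shear on the rest of the vesicle. Thus $U$ is of order $1/\ln(1/h_0)$.

For the pulled sphere, the squeeze flow has $\hat q\simeq-\hat p=3h_0/h^2$ and $\hat s=3h_0/h$. Eqn. (12) becomes

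$$
W=-ch_0\Big(\frac{4x}{h^3}-\frac{3x\rho^2}{h^4}\Big)=\frac{h_0}2\nabla^2p.
$$

Since $s/p=O(h_0)$, Eqn. (13) reduces to $\sigma\nabla^2f=p$. It follows that

$$
f=-\frac c\sigma\frac x{\rho^2}\ln\frac h{h_0},\qquad \Delta=-\frac1{2\sigma}\int fp=\frac{\pi c^2}{2\sigma^2h_0},\qquad v^L=\frac{h_0}{12\pi\sigma}\int p^2=\frac{c^2}{36\sigma h_0}.\tag{23}
$$

The rest of the vesicle holds an excess area $O(\sigma^{-2})$, which is a fraction $O(h_0/U^2)$ of the total. Almost all the excess area is therefore drawn into the gap. Eliminating $\sigma$ gives Eqn. (2). In terms of the distance $D$ travelled along the wall,

$$
h_0^{3/2}(D)=h_0^{3/2}(0)+\frac D8\sqrt{\frac\Delta{2\pi}}.\tag{24}
$$

The shear rate, the viscosities and the bending modulus have all disappeared.

Because $f\sim\sqrt\Delta$, these formulae require $\sqrt\Delta\ll h_0$. The direction of the drift can be found without this restriction, using the thin-film entropy of [19]. Consider any solution of Eqn. (20) with $\sigma\nabla^2f=p$ and no normal force, $\int p=0$. Assume that $\mathbf v$ is bounded, and that $p$ and $f$ decay as in Eqns. (22–23). Define an effective gap $h_e$ by

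$$
\int_{\rho<\rho_1}h^{-1}=2\pi\ln(\rho_1^2/2h_e)+o(1),\qquad\rho_1\to\infty,
$$

so that $h_e=h_0$ when $f=0$. Multiply Eqn. (20) by $h^{-2}$ and integrate. The advective term vanishes because $\nabla\cdot\mathbf v=0$. The right side gives $-\frac16\int p\nabla^2h$, where $\nabla^2h=2-p/\sigma$. Hence

$$
\frac d{dt}\ln h_e=\frac1{12\pi\sigma}\int p^2.\tag{25}
$$

This confirms Eqn. (23) without the reciprocal theorem. It also shows that the effective gap grows whenever the tension is positive, even if the deformation is unsteady and comparable to the gap.

## V. Drift towards the wall

Now let $\Delta\to0$ with $\Lambda=23\lambda F/60$ and $\mu\alpha R^3/\kappa\Delta$ fixed. This is the regime in which Lebedev, Turitsyn and Vergeles [15] described the transitions from tank treading to trembling and tumbling.

Harmonics with $n\ge3$ have bending stiffness $O(1/\Delta)$, hence negligible amplitude $O(\Delta)$. Thus $f=F\,\mathbf n\cdot\mathsf N\mathbf n/\sqrt2$, with $\mathsf N$ symmetric and traceless and ${\rm tr}\,\mathsf N^2=1$. In [15], the viscous stress $\frac{23}6\lambda(\partial_t+\mathbf w\cdot\nabla_\perp)f$ balances three forces: the load $q_2=10xz$, the tension, and the force from the cubic part of the bending energy, which is a negative multiple of ${\rm tr}\,\mathsf N^3$.

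Since $\lambda\gg1$, the outer fluid enters this balance only through the flow around a free rigid sphere. Near the wall, that sphere rotates at a rate $\Omega(l)$, and by symmetry its load is $q_2=10\,b(l)\,xz$. The shape equation at any distance is therefore

$$
\mathring{\mathsf N}=a(\mathsf E-Y\mathsf N)+\sqrt6\,\gamma\big(\mathsf N^2-\tfrac13\mathsf I-\mathsf N\,{\rm tr}\,\mathsf N^3\big),\qquad a=\frac{b(l)}\Lambda.\tag{26}
$$

Here the derivative is taken in a frame rotating at $\Omega\mathbf e_y$, $\mathsf E=(\mathbf e_x\mathbf e_z+\mathbf e_z\mathbf e_x)/\sqrt2$, and $Y={\rm tr}\,\mathsf{EN}$. The bending rate $\gamma>0$, called $1/\tau$ in [15], does not depend on $l$.

The kernel $W$ is proportional to $\cos\varphi$ and $\hat q$ is axisymmetric. Eqn. (12) then gives

$$
\dot l=F\big[G(l)\,Y+J(l)\,\dot N_{zz}\big],\qquad G=\frac1{6\pi}\int W\,xz,\qquad J=\frac1{6\sqrt2\,\pi}\int\hat qP_2.\tag{27}
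$$

From the table, $G=\frac{69}{224}\delta^2+O(\delta^4)$.

Put $X=(N_{xx}-N_{zz})/\sqrt2$ and $Z=-\sqrt{3/2}\,N_{yy}$. For shapes symmetric about the shear plane, $X^2+Y^2+Z^2=1$ and

$$
\begin{aligned}
\dot Y&=a(1-Y^2)-2\Omega X-\gamma YZ(1-4Z^2),\\
\dot Z&=-aYZ+\gamma(1-Z^2)(1-4Z^2).
\end{aligned}
$$

The point $(X,Y,Z)=(\sqrt3/2,0,1/2)$ is a prolate spheroid aligned with the flow. It is a steady solution of both Eqns. (26) and (27) at a height $l_*$ such that

$$
b(l_*)=\sqrt3\,\Lambda\,\Omega(l_*).\tag{28}
$$

This condition contains neither the shear rate nor $\kappa$.

Eqn. (28) has a root for every $\Lambda>\Lambda_c=2/\sqrt3$, including values at which the unbounded vesicle tumbles. As $l\to\infty$, the difference $b-\sqrt3\Lambda\Omega$ tends to $1-\Lambda/\Lambda_c<0$. As $l\to1$, it is known that $\Omega\to0$ [18], while Appendix B shows that $b>3/4$ along a sequence of distances tending to 1. The difference therefore changes sign.

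To examine stability, put $Z=\frac12+Z'$ and linearize:

$$
\dot Y=(a-\sqrt3\,\Omega)+\tfrac2{\sqrt3}\Omega Z',\qquad \dot Z'=-\tfrac{\sqrt3}2\Omega Y-3\gamma Z',
$$

$$
\dot N_{xy}=\Omega N_{yz},\qquad\dot N_{yz}=-\Omega N_{xy}-3\gamma N_{yz}.
$$

Both pairs have the characteristic equation $\nu^2+3\gamma\nu+\Omega^2=0$. Since $\Omega>0$ [18], all four shape modes decay. The distance evolves more slowly by a factor $F$, so the shape follows it, with $Y=3\gamma(a-\sqrt3\Omega)/\Omega^2$. The term in $J$ is then $O(F^2)$. The state is thus stable if $G\,d(b/\Omega)/dl<0$ at $l_*$.

At large distance, Eqn. (17) gives $b/2\Omega=1+\frac54\delta^3+O(\delta^5)$, and $G>0$, so this criterion is met. For $\Lambda$ slightly above $\Lambda_c$, and $l$ of order $l_*$ or larger,

$$
l_*\simeq\Big[\frac{5\Lambda_c}{4(\Lambda-\Lambda_c)}\Big]^{1/3},\qquad v^L\simeq\frac{69}{224}\,\frac{15\sqrt3}2\,\frac{\gamma F}{l^2}\Big(\frac1{l^3}-\frac1{l_*^3}\Big).\tag{29}
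$$

A distant vesicle has the slightly negative inclination found in [15], and drifts towards the wall. As it approaches, the wall raises the strain and lowers the rotation, until the inclination vanishes and the drift stops.

## VI. Conclusions

Both problems left open in [1] have been treated at small excess area. Eqn. (16) gives the lift at every distance, with the shape and the membrane motion derived from the dynamics. It supplies the coefficient of an $l^{-4}$ correction of the kind seen in simulations, the next term, and the narrow-gap law (24). Eqns. (28–29) show that an ordinary passive membrane can move towards the wall, and locate the height at which it comes to rest. That height depends only on $R$ and $\lambda\sqrt\Delta$, which could be of use in sorting vesicles.

Two points remain unsettled. The positivity of $\Phi$ has been shown for large and small gaps; in between, its sign requires evaluating Eqn. (16). The state (28) exists for all $\Lambda>\Lambda_c$, but its stability criterion has been verified only near the threshold. Thermal fluctuations, adhesion and inertia have been neglected throughout.

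## Appendix A: Wall reflections

The far field of the sheared sphere is $-\frac52xz\,\mathbf x/r^5$. Put $\zeta=z+2l$ and $g=x\zeta/(x^2+y^2+\zeta^2)^{5/2}$. The mirror flow is $\frac52g\,(x,y,\zeta)$, with pressure $5g$. Eqn. (9) reduces to

$$
\mathbf u^*=-\tfrac52\big[g\,\mathbf x+2l(z+l)\nabla g\big],\tag{A1}
$$

so that

$$
\mathbf x\cdot\mathbf u^*=-\tfrac52\big[r^2g+2l(z+l)r\partial_rg\big],\qquad\mathbf x\cdot\nabla\times\mathbf u^*=5l\,\partial_\varphi g.
$$

The function $g$ is harmonic and equals $x\zeta^{-4}$ near the axis. Hence

$$
g=\frac x{(2l)^4}-\frac{4xz}{(2l)^5}+\frac{10H_3}{(2l)^6}+\dots
$$

Using $xz^2=\frac45H_3+\frac15r^2x$ and adding the shear, for which $A_2=xz$ and $T_1=y/2$, gives Eqn. (17). The reflection of the $D_2$ term first affects the velocity gradient at $O(\delta^5)$. Repeated reflections affect it at $O(\delta^6)$.

The pulled sphere has $C_1=\frac32z$ and $D_1=-\frac12z+O(\delta^3)$, and acquires a stresslet $C_2=Kr^2P_2(\cos\theta)$. On the axis, its mirror flow is

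$$
\bar u_z=-\frac3{2\zeta}+\frac1{2\zeta^3}+\frac K{\zeta^2},\qquad\bar p=-\frac3{2\zeta^2}+\frac{2K}{\zeta^3}.
$$

The pressure associated with Eqn. (9) is $p^*=\bar p+2(z+l)\partial_z\bar p-4\partial_z\bar u_z$. To the accuracy needed,

$$
\begin{aligned}
u_z^*&=-\frac32\Big(\frac1\zeta+\frac{2l}{\zeta^2}-\frac{2l^2}{\zeta^3}\Big)+\frac12\Big(\frac7{\zeta^3}-\frac{6l}{\zeta^4}\Big)-K\Big(\frac1{\zeta^2}-\frac{8l}{\zeta^3}+\frac{6l^2}{\zeta^4}\Big),\\
p^*&=-\frac32\Big(\frac1{\zeta^2}+\frac{4l}{\zeta^3}\Big).
\end{aligned}\tag{A2}
$$

Let $\hat A_n,\hat B_n$ be the coefficients of $r^nP_n(\cos\theta)$ in Eqn. (6). The coefficients of $z$ and $z^3$ in $u_z^*$ are $\hat A_2$ and $\hat A_4+\hat B_2$. That of $z^2$ in $p^*$ is $7\hat B_2$. With $K\simeq-\frac52\hat A_2$,

$$
\hat A_2=\tfrac9{16}\delta^2-\tfrac9{32}\delta^4+\tfrac{45}{64}\delta^5,\qquad\hat A_4=-\hat B_2=\tfrac{45}{224}\delta^4.\tag{A3}
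$$

Substitution in Eqn. (7) gives Eqn. (19).

## Appendix B: The load near contact

For the free rigid sphere, let $\Sigma(l)=\frac12\int\mathbf t\cdot(z,0,x)$ be the stresslet. Then $\Sigma=\int(-p+3s)\,xz$, and

$$
\frac{8\pi}3b=\int q\,xz=\Sigma-\frac16\int\boldsymbol\tau\cdot\nabla_\perp(xz)=\Sigma-\frac13\int x\,\boldsymbol\tau\cdot\nabla_\perp z.\tag{B1}
$$

The last step uses $\nabla_\perp(xz)=(z,0,-x)+2x\nabla_\perp z$ and the absence of torque. Since $|\nabla_\perp z|^2=1-z^2$, the Cauchy–Schwarz inequality gives

$$
\Big(\int x\,\boldsymbol\tau\cdot\nabla_\perp z\Big)^2\le\int x^2(1-z)\int(1+z)|\boldsymbol\tau|^2=\frac{4\pi}3\int(1+z)|\boldsymbol\tau|^2.\tag{B2}
$$

By the minimum dissipation principle [16], $\Sigma$ is the least dissipation of a disturbance that vanishes on the wall and makes the total flow rigid in the ball. The dissipation is integrated over the whole half-space, ball included. Removing the wall lowers this minimum, so $\Sigma\ge10\pi/3$. A single compactly supported disturbance can cancel the shear in a region containing all balls with $l\le2$, so $\Sigma$ stays bounded as $l\to1$. Consequently $(l-1)\Sigma'(l)\to0$ along some sequence $l\to1$; otherwise $\Sigma$ would diverge at least logarithmically.

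A small outward displacement $\xi$ of the surface changes the minimum by $\int\xi|\boldsymbol\tau|^2$, the shape derivative of [20]. The displacement $\xi\propto1+z$ increases the radius and the height equally. For a sphere of radius $R$, the stresslet is $R^3\Sigma(l/R)$. Therefore

$$
\int(1+z)|\boldsymbol\tau|^2=3\Sigma-(l-1)\Sigma'.\tag{B3}
$$

Along the chosen sequence, Eqns. (B1–B3) give

$$
b\ge\frac3{8\pi}\Big(\Sigma-\frac23\sqrt{\pi\Sigma}\Big)-o(1)\ge\frac54-\frac14\sqrt{\frac{10}3}-o(1).
$$

The constant exceeds $3/4$, as used in Section V.
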